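\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ad}{\mathfrak a}
\newcommand{\ap}{\mathfrak a_p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Small first countable pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study van Douwen's cardinal $\ap$, the least cardinality of a first countable pseudocompact space which is not countably compact.

Van Douwen proved in \cite{vD} that $\bb\leq\ap\leq\ad$, and it is known that $\ap=\bb$ whenever $\bb=\omega_1$. We solve the problem of whether $\ap=\bb$ is a theorem of ZFC. It is not, and even $\ap\leq\dd$ can fail: consistently, $\bb=\dd=\omega_2$, the continuum is arbitrarily large, and every first countable pseudocompact space of cardinality less than $\cc$ is countably compact. No large cardinals are needed. This determines all pairs of regular cardinals which can be the values of $\bb$ and $\ap$.

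The proof associates with a small pseudocompact space a maximal clique of a fixed Borel graph. The possible sizes of such cliques are then restricted by a variant of Shelah's template iteration.
\end{abstract}

\maketitle

\section{Preliminaries}

This Section fixes the terminology and describes the problem. In Section 2 we prove, in ZFC, that a small first countable pseudocompact space which is not countably compact gives a maximal clique of size at least $\bb$ in a certain Borel graph. Section 3 contains the construction of our forcing notion. In Section 4 we show that it forces $\bb=\dd<\ap$ (Theorem \ref{main}).

\subsection{Pseudocompact spaces}

All spaces are Hausdorff. A space is \emph{feebly compact} if every locally finite family of its nonempty open subsets is finite. For Tychonoff spaces this is equivalent to \emph{pseudocompactness}, i.e., to boundedness of all continuous real-valued functions (see \cite[Section 3.10]{Eng}). Pseudocompact spaces are assumed to be Tychonoff, but our results hold for all regular feebly compact spaces. We need two immediate consequences of feeble compactness:
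\begin{itemize}
\item[(F1)] $\bigcap_n\overline{U_n}\neq\emptyset$ for every decreasing sequence $(U_n)$ of nonempty open sets;
\item[(F2)] every infinite set of isolated points has an accumulation point.
\end{itemize}

\subsection{The cardinal $\ap$}

As usual, $\bb$ and $\dd$ are the least sizes of an unbounded and of a dominating family in $(\omega^\omega,\leq^*)$, and $\ad$ is the least size of an infinite maximal almost disjoint family on $\omega$. Let
$$\ap=\min\{|X|:\ X\text{ is first countable, pseudocompact and not countably compact}\}.$$

\begin{thm}[van Douwen, {\cite[Section 12]{vD}}]\label{vD}
$\bb\leq\ap\leq\ad$.
\end{thm}

The upper bound is given by the Isbell--Mr\'owka space of a maximal almost disjoint family. The question whether the lower bound is always attained goes back to \cite[Section 12]{vD}; see also the survey \cite{Vau}. The answer is positive if $\bb=\ad$, and also in the following case. We include the short proof, since it shows that our result is optimal.

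\begin{thm}[Nyikos, see \cite{Vau}]\label{Nyikos}
If $\bb=\omega_1$, then $\ap=\omega_1$.
\end{thm}

\begin{proof}
Let $(f_\alpha)_{\alpha<\omega_1}$ be an unbounded $<^*$-increasing sequence of increasing functions. Put $T_\alpha=\{(n,k):k\leq f_\alpha(n)\}$ and $T_{-1}=\emptyset$. Add points $c_n$, $n\in\omega$, and $y_\alpha$, $\alpha<\omega_1$, to the discrete space $\omega\times\omega$, with basic neighbourhoods
$$\{c_n\}\cup((\{n\}\times\omega)\setminus F)\quad\text{and}\quad\{y_\xi:\beta<\xi\leq\alpha\}\cup(T_\alpha\setminus(T_\beta\cup F)),$$
where $F$ is finite and $-1\leq\beta<\alpha$. These sets are clopen, so the space is Tychonoff and first countable. The set $\{c_n:n\in\omega\}$ is closed and discrete.

An infinite $Z\subseteq\omega\times\omega$ has infinite intersection with a column or, by unboundedness, with some $T_\alpha$. In the first case it accumulates to some $c_n$. In the second it accumulates to $y_\alpha$ for the least such $\alpha$. As $\omega\times\omega$ is dense, the space is pseudocompact.
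\end{proof}

Shelah proved in \cite{Sh1} that $\omega_1=\bb<\ad$ is consistent. Hence so is $\ap<\ad$, and increasing $\ad$ does not by itself increase $\ap$.

\subsection{Graphs and forcing}

A \emph{Borel graph} is a symmetric irreflexive Borel relation on a Polish space. A \emph{clique} is a set of pairwise adjacent points.

Let $\PP$ be a suborder of a preorder $\QQ$. A condition $r\in\PP$ is a \emph{reduct} of $q\in\QQ$ if every extension of $r$ in $\PP$ is compatible with $q$. We write $\PP\lessdot\QQ$ if conditions incompatible in $\PP$ are incompatible in $\QQ$ and every $q\in\QQ$ has a reduct in $\PP$. In this case we have the following standard facts (see \cite{Kun}).
\begin{itemize}
\item A condition of $\PP$ forces the same Borel statements about $\PP$-names in $\PP$ and in $\QQ$.
\item If $G$ is $\PP$-generic, $q\in\QQ$ has a reduct in $G$ and $E$ is a dense subset of $\QQ$ from the ground model, then some extension of $q$ in $E$ has a reduct in $G$.
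\end{itemize}

Our forcing is a variant of the template iteration with which Shelah \cite{Sh2} proved the consistency of $\dd<\ad$. The index set of finite sequences of signed ordinals, the use of countable ordinals to secure well-foundedness, and the isomorphism-of-names argument come from \cite{Sh2} and from Brendle's papers \cite{Br1,Br2}. The inductive scheme of Lemma \ref{iteration} is also Brendle's (see \cite{Mej} for a general version). Other applications of the method can be found in \cite{FM,FT}. We describe the memory of a coordinate in terms of decreasing sequences, which makes the argument short enough to be given in full.

\section{Pseudocompactness and maximal cliques}

\begin{df}
Let $\mathcal S$ be the Polish space of all decreasing sequences $(a_n)$ of infinite subsets of $\omega$. The \emph{separation graph} on $\mathcal S$ joins $(a_n)$ and $(b_n)$ if $a_n\cap b_n$ is finite for some $n$.
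\end{df}

This is a Borel graph. Its cliques correspond to disjoint families of nonempty zero-sets of $\beta\omega\setminus\omega$. The first lemma below is well known.

\begin{lem}\label{isolated}
If $X$ is regular, feebly compact and $|X|<\cc$, then the isolated points are dense in $X$.
\end{lem}

\begin{proof}
Suppose that a nonempty open set $U_\emptyset$ contains no isolated points. Choose nonempty open sets $U_s$, $s\in2^{<\omega}$, such that the closures of $U_{s\cat0}$ and $U_{s\cat1}$ are disjoint subsets of $U_s$. The sets $\bigcap_n\overline{U_{z\rs n}}$, $z\in2^\omega$, are pairwise disjoint, and they are nonempty by (F1). Thus $|X|\geq\cc$.
\end{proof}

\begin{lem}\label{clique}
Let $X$ be first countable and feebly compact, and let $D$ be a countably infinite set of isolated points of $X$. Then the separation graph has a maximal clique of cardinality $|\overline D\setminus D|$.
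\end{lem}

\begin{proof}
Identify $D$ with $\omega$. For $y\in\overline D\setminus D$ fix a decreasing base $(V^y_n)$ at $y$ and put $a^y=(V^y_n\cap D)_n\in\mathcal S$. As $X$ is Hausdorff, distinct points give adjacent sequences.

Take any $(b_n)\in\mathcal S$ and pick distinct points $k_n\in b_n$. By (F2), they accumulate to some $y$, and $y\in\overline D\setminus D$. Then $V^y_n\cap b_n$ is infinite for every $n$. So $(b_n)$ is not adjacent to $a^y$, and the clique is maximal.
\end{proof}

\begin{thm}\label{reduction}
Let $X$ be a regular first countable feebly compact space which is not countably compact. If $|X|<\cc$, then the separation graph has a maximal clique $\mathcal C$ with $\bb\leq|\mathcal C|\leq|X|$.
\end{thm}

\begin{proof}
Let $\{x_n:n\in\omega\}$ be a closed discrete set, enumerated without repetitions. By (F2), we may assume that no $x_n$ is isolated. By Lemma \ref{isolated}, each $x_n$ is the limit of an injective sequence $(x_{n,k})_k$ of isolated points. Put $D=\{x_{n,k}:n,k\in\omega\}$ and $Y=\overline D\setminus D$. In view of Lemma \ref{clique}, it suffices to show that $|Y|\geq\bb$. We use the diagonal argument behind the lower bound in Theorem \ref{vD}.

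By regularity, each $y\in Y$ has a closed neighbourhood $W_y$ containing at most one of the points $x_n$. Hence there is $f_y\in\omega^\omega$ such that, for all but at most one $n$, we have $x_{n,k}\notin W_y$ for all $k\geq f_y(n)$. Suppose that $|Y|<\bb$ and let $f$ dominate all $f_y$. Choose $k_n\geq f(n)$ so that the points $x_{n,k_n}$ are distinct. Each $W_y$ contains only finitely many of them, so they have no accumulation point. This contradicts (F2).
\end{proof}

\section{A template and its iteration}

Throughout this Section $\mu$ and $\lambda$ are regular cardinals with $\omega_2\leq\mu<\lambda=\lambda^\omega$.

\subsection{The template}

A \emph{letter} is a symbol $\xi$ or $-\xi$, where $0<\xi<\lambda$; we call $\xi$ its absolute value. Letters and $0$ are ordered like integers:
$$-\eta<-\xi<0<\xi<\eta\qquad\text{for }0<\xi<\eta<\lambda.$$
Write $\xi=\omega_1\cdot\zeta+\rho$ with $\rho<\omega_1$. If $\rho\neq0$, then the letters $\pm\xi$ are \emph{tagged} and $\rho$ is their \emph{tag}. Ordinals of cofinality $\omega_1$ are not tagged.

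Let $L$ be the set of nonempty finite sequences of letters whose first letter is positive and less than $\mu$. We order $L$ lexicographically, after padding the sequences with zeros. For $t\in L$ the set $[t]=\{x\in L:t\subseteq x\}$ is convex. For $v\subseteq\lambda$ let $L(v)$ consist of those $x\in L$ all of whose letters have absolute values in $v$.

A sequence $(t_0,\ldots,t_n)\in L$ is \emph{marked} if either $n=0$, or $t_n$ is tagged and its tag is less than the tags of all tagged letters among $t_1,\ldots,t_{n-1}$. There is no infinite $\subseteq$-chain of marked sequences.

\begin{df}
A strictly decreasing sequence $(y_n)$ of points below $x\in L$ is \emph{cut off from $x$} if there is a marked $t$ such that $x\notin[t]$ and $y_n\in[t]$ for almost all $n$. By $\I_x$ we denote the family of all countable $D\subseteq\{y\in L:y<x\}$ such that every strictly decreasing infinite sequence in $D$ is cut off from $x$. For countable $A,D\subseteq L$ we write $D\prec A$ if $D\subseteq A$ and $D\in\I_x$ for some $x\in A$.
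\end{df}

\begin{lem}\label{template}
The following hold.
\begin{itemize}
\item[(a)] $\I_x$ is closed under subsets and finite unions, and contains $\{y\}$ for all $y<x$.
\item[(b)] If $x<x'$, then $\I_x\subseteq\I_{x'}$.
\item[(c)] If $0<i<\mu$, then every countable set of points with first letters less than $i$ belongs to $\I_{(i)}$.
\item[(d)] The relation $\prec$ is well-founded.
\end{itemize}
\end{lem}

\begin{proof}
By convexity, a set $[t]$ containing infinitely many terms of a decreasing sequence contains almost all of them. This gives (a). If $[t]$ contains a point below $x$ but not $x$, then it lies entirely below $x$. This gives (b). Item (c) holds because the first letter is eventually constant along any decreasing sequence.

For (d), suppose that $A_{n+1}\subseteq A_n$, $x_n\in A_n$ and $A_{n+1}\in\I_{x_n}$ for all $n$. Then $(x_n)$ is strictly decreasing, and there are marked $t_n$ such that $[t_n]$ contains almost all $x_m$ but not $x_n$. The sets $[t_n]$ pairwise intersect, so the $t_n$ form a chain. Each $t_n$ is repeated only finitely many times. Hence the chain is infinite, a contradiction.
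\end{proof}

An \emph{isomorphism} between countable sets $A,A'\subseteq L$ is an increasing bijection $\phi\colon A\to A'$ such that $D\in\I_x\Leftrightarrow\phi[D]\in\I_{\phi(x)}$ for all $x\in A$ and $D\subseteq A$. A restriction of an isomorphism is an isomorphism onto its image.

\begin{lem}\label{limit}
Let $(u_\alpha)_{\alpha<\omega_1}$ be a $\Delta$-system of countable subsets of $\lambda\setminus\{0\}$ with root $u$. Suppose that $\pi_\alpha\colon u_0\to u_\alpha$ are increasing bijections such that:
\begin{itemize}
\item $\pi_\alpha$ is the identity on $u$ and preserves remainders modulo $\omega_1$;
\item $\pi_\alpha(\xi)<\mu$ if and only if $\xi<\mu$;
\item $(\pi_\alpha(\xi))_{\alpha<\omega_1}$ is strictly increasing for each $\xi\in u_0\setminus u$.
\end{itemize}
Extend $\pi_\alpha$ letter by letter, keeping signs, to a bijection $L(u_0)\to L(u_\alpha)$. Let $u\subseteq\gamma_0<\lambda$. Then there is $h\colon L(u_0)\to L$ such that, for every countable $v$ with $u\subseteq v\subseteq\gamma_0$ and all sufficiently large $\alpha<\omega_1$,
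$$\phi=\mathrm{id}_{L(v)}\cup(h\circ\pi_\alpha^{-1})$$
is an isomorphism of $L(v)\cup L(u_\alpha)$ onto its image.
\end{lem}

\begin{proof}
For $\xi\in u_0\setminus u$ put $\delta(\xi)=\sup_\alpha\pi_\alpha(\xi)$ and $\delta(-\xi)=-\delta(\xi)$. These are untagged letters, and $\xi<\mu$ implies $\delta(\xi)<\mu$. Fix an untagged $\gamma<\lambda$ above $\gamma_0$ and above all $\delta(\xi)$. Fix also $0<\rho<\omega_1$ above all tags of members of $u_0$.

Let $h$ be the identity on $L(u)$. Any other $x\in L(u_0)$ has the form $s\cat(a)\cat w$, where $a$ is its first letter with absolute value outside $u$. Let $\varepsilon$ be the sign of $a$ and define
$$h(x)=s\cat(\delta(a),-\varepsilon\gamma,a')\cat w,\qquad
a'=\begin{cases}a&\text{if }s\neq\emptyset,\\ \omega_1\cdot a+\rho&\text{if }s=\emptyset.\end{cases}$$
Denote by $G(s,e)$ the set of all such $x$ with a given $s$ and with $\delta(a)=e$. Only pairs with $G(s,e)\neq\emptyset$ will be considered.

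Fix $v$ and add to it all the ordinals $\delta(\xi)$. Then $v$ is still countable and $v\subseteq\gamma$. For all sufficiently large $\alpha$ we have
\begin{equation}\label{gap}
v\cap[\pi_\alpha(\xi),\delta(\xi))=\emptyset\quad\text{for every }\xi\in u_0\setminus u.
\end{equation}
Fix such an $\alpha$ and put $S=L(v)\cup L(u_\alpha)$. Since $v\cap u_\alpha=u$, the map $\phi$ is well defined on $S$.

{\bf (i) $\phi$ is increasing: }For $e>0$ let $\eta=\min\{\pi_\alpha(\xi):\delta(\xi)=e\}$ and
$$K(s,e)=\bigcup_{\eta\leq\zeta<e}[s\cat(\zeta)]\ \cup\bigcup_{\gamma\leq\zeta<\lambda}[s\cat(e,-\zeta)].$$
The second union is an initial segment of $[s\cat(e)]$, so $K(s,e)$ is convex. For $e<0$ define $K(s,e)$ symmetrically, reversing the signs of the displayed letters after $s$.

By \eqref{gap}, each element of $K(s,e)$ has a letter with absolute value outside $v$. Consider the first such letter $b$. If $|b|<\gamma$, then $s$ is the part before $b$, the sign of $e$ is that of $b$, and $|e|$ is the least member of $v$ above $|b|$. If $|b|\geq\gamma$, then $s\cat(e)$ is the part before $b$. Thus the convex sets $K(s,e)$ are pairwise disjoint and disjoint from $L(v)$. Both $\pi_\alpha$ and $h$ map $G(s,e)$ increasingly into $K(s,e)$, which proves (i).

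{\bf (ii) $\phi$ preserves the families $\I_x$: }We start with three observations.

First, $t\in S$ is marked if and only if $\phi(t)$ is. Indeed, $\pi_\alpha$ preserves tags, and the two letters inserted by $h$ are untagged. If $s=\emptyset$, then $h((a))$ is marked, and the tag $\rho$ is too large to affect the later letters.

Second, $S$ is closed under nonempty initial segments. The only nonempty initial segments of members of $\phi[S]$ which are outside $\phi[S]$ are the unmarked sequences $s\cat(e,-\varepsilon\gamma)$. So a witness for cutting off a sequence in $S$, or in $\phi[S]$, belongs to $S$, or to $\phi[S]$, respectively.

Third, for $t,y\in S$ the definition of $h$ gives
\begin{equation}\label{tree}
y\in[t]\ \Longleftrightarrow\ \phi(y)\in[\phi(t)],
\end{equation}
except when $t=s\cat(e)$ and $y\in\pi_\alpha[G(s,e)]$, in which case only the right side holds. Such a $t$ is marked only if $s=\emptyset$, and then $y$ lies below $[t]$.

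Now let $(y_n)$ be a strictly decreasing sequence in $S$ below $x\in S$. Suppose that $t$ cuts it off from $x$. Then almost all $\phi(y_n)$ are in $[\phi(t)]$. As $x$ lies above $[t]$, the pair $t,x$ is not exceptional. So $\phi(t)$ cuts $(\phi(y_n))$ off from $\phi(x)$.

Conversely, suppose that $\phi(t)$ cuts $(\phi(y_n))$ off from $\phi(x)$. Then $x\notin[t]$, and we are done if almost all $y_n$ are in $[t]$. Otherwise $t=(e)$ and infinitely many $y_n$ belong to $\pi_\alpha[G(\emptyset,e)]$. The eventual first letter $j$ of the $y_n$ then satisfies $[(j)]\cap S\subseteq\pi_\alpha[G(\emptyset,e)]$. This set is mapped by $\phi$ into $[\phi(t)]$, so it does not contain $x$. Hence $(j)$ cuts $(y_n)$ off from $x$.
\end{proof}

\subsection{The iteration}

We add a Hechler real $g_x$ for each $x\in L$. A function defined on $(\omega^\omega)^D$ will be applied also to tuples indexed by supersets of $D$, by ignoring the additional coordinates.

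\begin{df}
A \emph{condition} is a function $p$ on a finite subset of $L$, with values $p(x)=(s^p_x,D^p_x,F^p_x)$, such that:
\begin{itemize}
\item $s^p_x\in\omega^{<\omega}$, $D^p_x\in\I_x$ and $F^p_x\colon(\omega^\omega)^{D^p_x}\to\omega^\omega$ is Borel;
\item $D^p_y\cup\{y\}\subseteq D^p_x$ whenever $y<x$ are in $\dom p$.
\end{itemize}
We call $s^p_x$ the \emph{stem} at $x$. Put $\supp p=\bigcup_{x\in\dom p}(D^p_x\cup\{x\})$ and $\PP_A=\{p:\supp p\subseteq A\}$. By $p\rs x$ we denote the restriction of $p$ to the points below $x$. Let $\dot g_x$ name the union of the stems at $x$ in the generic filter, and let $\dot g$ be the tuple of these names.

We put $q\leq p$ if $\dom p\subseteq\dom q$ and, for every $x\in\dom p$, we have $s^p_x\subseteq s^q_x$, $D^p_x\subseteq D^q_x$, $F^p_x\leq F^q_x$ everywhere, and
\begin{equation}\label{order}
q\rs x\Vdash_{\PP_{D^q_x}}\ s^q_x(i)\geq F^p_x(\dot g)(i)\quad\text{whenever }|s^p_x|\leq i<|s^q_x|.
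\end{equation}
\end{df}

For $q\in\PP_A$, with $A$ countable, clause \eqref{order} involves only $\PP_D$ with $D\prec A$. So the order is defined by recursion on $\prec$, simultaneously with the proof of Lemma \ref{iteration}, and it does not depend on $A$.

By Lemma \ref{template}, $\supp(p\rs x)\in\I_x$ for all $p$ and $x$. This allows two ways of gluing conditions. Neither creates a new instance of \eqref{order}, and in both the resulting support is the union of the given ones.
\begin{itemize}
\item[(G1)] \emph{If $p$ and $q$ have equal stems on $\dom p\cap\dom q$, then they have a common extension.} At $x\in\dom p\cup\dom q$ keep the stem, take the union of $D^p_x$, $D^q_x$, $\supp(p\rs x)$ and $\supp(q\rs x)$, and take $\max(F^p_x,F^q_x)$. Undefined terms are omitted.
\item[(G2)] \emph{If $J$ is an initial segment of $L$, $\dom w\subseteq J$ and $w$ extends the restriction of $q$ to $J$, then $w$ and $q$ have a common extension.} Use $w$ on $J$. Outside $J$ use $q$, with $\supp w$ added to each $D^q_x$.
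\end{itemize}
With a condition $p$ we associate the Borel set
$$N_p=\{z:\ s^p_x\subseteq z_x\text{ and }z_x(i)\geq F^p_x(z)(i)\text{ for all }x\in\dom p\text{ and }i\geq|s^p_x|\}.$$

\begin{lem}\label{iteration}
Let $A\subseteq L$ be countable.
\begin{itemize}
\item[(a)] $\PP_A$ is a preorder and forces $\dot g_x\in\omega^\omega$ for each $x\in A$.
\item[(b)] $\PP_B\lessdot\PP_A$ for every $B\subseteq A$.
\item[(c)] If $B,C\subseteq A$ and $r\in\PP_{B\cap C}$ is a reduct of $p\in\PP_B$, then every extension of $r$ in $\PP_C$ is compatible with $p$.
\item[(d)] $\PP_A$ is ccc, and each $p\in\PP_A$ is in the generic filter if and only if $g\in N_p$. Every $\PP_A$-name for an element of $\omega^\omega$ is forced to equal $F(\dot g)$ for some Borel $F\colon(\omega^\omega)^A\to\omega^\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Assume the Lemma for all $D\prec A$.

{\bf (a): }Let $w\leq q\leq p$ and $x\in\dom p$. We have $w\rs x\leq q\rs x$ and $\PP_{D^q_x}\lessdot\PP_{D^w_x}$. So $w\rs x$ forces the inequalities required for $w\leq p$ at all $i<|s^q_x|$. The remaining ones follow from $F^p_x\leq F^q_x$. This proves transitivity.

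By (G1), any $x\in A$ can be added to the domain of a condition $p$. To lengthen $s^p_x$, extend $p\rs x$ in $\PP_{D^p_x}$ to decide $F^p_x(\dot g)(|s^p_x|)$, append this value to the stem, and apply (G2).

{\bf (b): }Suppose that $p,q\in\PP_B$, not both empty, have a common extension $w\in\PP_A$. Let $x=\max(\dom p\cup\dom q)$ and $D=D^w_x\prec A$. Choose a reduct $r\in\PP_{D\cap B}$ of $w\rs x$. Strengthening it, we may assume that $r\leq p\rs x,q\rs x$. Being a reduct, $r$ forces in $\PP_{D\cap B}$ the inequalities at $x$ which are required by $w\leq p$ and $w\leq q$. Thus
$$r\cup\{(x,(s^w_x,D\cap B,\max(F^p_x,F^q_x)))\}$$
is a common extension of $p$ and $q$ in $\PP_B$ (an undefined term is again omitted). So incompatibility is preserved. The existence of reducts is a special case of the following statement.
\begin{itemize}
\item[$(*)$] If $B,C\subseteq A$ and $p\in\PP_B$, then there is $r\in\PP_{B\cap C}$ such that every $q\leq r$ in $\PP_C$ is compatible with $p$.
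\end{itemize}
To prove it, assume that $p\neq\emptyset$. Let $x=\max\dom p$ and $p(x)=(s,B',F)$. Put $E=B'\cap C$ and let $r'\in\PP_E$ be a reduct of $p\rs x\in\PP_{B'}$.

If $x\notin C$, take $r=r'$. Given $q\leq r$ in $\PP_C$, put $C'=E\cup\supp(q\rs x)$ and $D=B'\cup C'$. Then $D\in\I_x$, so $D\prec A$, and $B'\cap C'=E$. By (c) for $D$, there is $w\in\PP_D$ extending $p\rs x$ and $q\rs x$. Now apply (G2) to $w\cup\{(x,(s,D,F))\}$ and $q$.

Suppose that $x\in C$. In a $\PP_E$-generic extension whose generic filter contains $r'$, choose a decreasing sequence $(p_n)$ in $\PP_{B'}$ below $p\rs x$ such that $p_n$ decides $F(\dot g)\rs n$ and has a reduct in the generic filter. The decided values form a function $f\in\omega^\omega$. Fix names $\dot p_n$ and $\dot f$ for these objects. By (d) for $E$, there is a Borel function $F'$ on $(\omega^\omega)^E$ with $r'\Vdash\dot f=F'(\dot g)$. Put
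$$r=r'\cup\{(x,(s,E,F'))\}.$$

Let $q\leq r$ in $\PP_C$, with $q(x)=(t,C',H)$ and $n=|t|$. As before, $D=B'\cup C'\prec A$ and $B'\cap C'=E$. Since $\PP_E\lessdot\PP_{C'}$, there are $q'\leq q\rs x$ in $\PP_{C'}$ and $r''\in\PP_E$ such that $q'\leq r''\leq r'$ and $r''$ decides $\dot p_n$ and $\dot f\rs n$, say as $p'$ and $\sigma$. Then $r''$ is a reduct of $p'$, and $p'\Vdash F(\dot g)\rs n=\sigma$. From $q\leq r$ we get $t(i)\geq\sigma(i)$ for $|s|\leq i<n$. By (c) for $D$, some $w\in\PP_D$ extends both $p'$ and $q'$. The condition
$$w\cup\{(x,(t,D,\max(F,H)))\}$$
extends $p$ and the restriction of $q$ to $\{y:y\leq x\}$. An application of (G2) completes the proof of $(*)$.

{\bf (c): }Let $q\leq r$ in $\PP_C$. Take a reduct $r_1\leq r$ of $q$ in $\PP_{B\cap C}$ and a common extension $p_1\in\PP_B$ of $p$ and $r_1$. Let $r_2$ be given by $(*)$ for $p_1$. It is compatible with $p_1$, hence with $r_1$. A common extension of $r_1$ and $r_2$ in $\PP_{B\cap C}$ is compatible with $q$, so there is $q_1\leq q,r_2$ in $\PP_C$. Then $q_1$ is compatible with $p_1$, and therefore $q$ is compatible with $p$.

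{\bf (d): }The ccc follows from (G1) and the $\Delta$-system lemma. By (a), (b) and \eqref{order}, $p$ forces $\dot g\in N_p$.

For the converse it suffices to show that any $q$ forcing $\dot g\in N_p$ is compatible with $p$. We may assume that $\dom p\subseteq\dom q$ and $s^p_x\subseteq s^q_x$ for $x\in\dom p$. Replace the stems of $p$ by those of $q$, and let $w$ be obtained from this condition and $q$ by (G1). For $x\in\dom p$, the condition $w$ forces $s^w_x(i)\geq F^p_x(\dot g)(i)$ whenever $|s^p_x|\leq i<|s^w_x|$. By (G2) and (b), $w\rs x$ already forces this in $\PP_{D^w_x}$. Hence $w\leq p,q$.

Finally, a name for an element of $\omega^\omega$ is determined by countably many countable antichains. Membership of their elements in the generic filter is a Borel property of $g$. This gives the function $F$.
\end{proof}

\begin{cor}\label{forcing}
The forcing $\PP=\PP_L$ has the following properties.
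\begin{itemize}
\item[(a)] It is ccc, and $\PP_A\lessdot\PP$ for all countable $A$. Every name for an element of $\omega^\omega$ is forced to equal $F(\dot g\rs A)$ for some countable $A$ and Borel $F$.
\item[(b)] If $\phi\colon A\to A'$ is an isomorphism, $W\subseteq(\omega^\omega)^A$ is Borel and $\Vdash\dot g\rs A\in W$, then $\Vdash\dot g\circ\phi\in W$.
\item[(c)] $\PP$ forces $\bb=\dd=\mu$ and $\cc=\lambda$.
\end{itemize}
\end{cor}

\begin{proof}
{\bf (a): }The ccc follows from (G1). The rest follows from Lemma \ref{iteration}, as any countably many conditions lie in one $\PP_A$ with $A$ countable.

{\bf (b): }By induction on $\prec$, the map $\phi$ induces an isomorphism of $\PP_A$ onto $\PP_{A'}$ which sends $\dot g_x$ to $\dot g_{\phi(x)}$. Now use (a).

{\bf (c): }If $D\in\I_x$ and $F$ is Borel on $(\omega^\omega)^D$, then the conditions $p$ with $D\subseteq D^p_x$ and $F\leq F^p_x$ are dense by (G1). Hence $F(g)\leq^*g_x$. By (a) and Lemma \ref{template}(c), every element of $\omega^\omega$ in the extension is dominated by $g_{(i)}$ for all sufficiently large $i<\mu$. As $\mu$ remains regular, $\bb=\dd=\mu$. Moreover, $g_y+1\leq^*g_x$ for $y<x$, so $\cc\geq|L|=\lambda$. Counting the pairs $(A,F)$ in (a) gives $\cc\leq\lambda^\omega=\lambda$.
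\end{proof}

\section{Relation between $\ap$ and $\bb$}

The next theorem is the form which Shelah's isomorphism-of-names argument takes for arbitrary Borel graphs.

\begin{thm}\label{graphs}
Assume CH and let $\PP$ be as in Section 3. Then $\PP$ forces that every maximal clique of a Borel graph has cardinality at most $\omega_1$ or equal to $\cc$.
\end{thm}

\begin{proof}
We may consider only graphs on $\omega^\omega$. Using a universal set for a Borel class, write the graph as the section at a parameter $c\in\omega^\omega$ of a Borel set $R\subseteq(\omega^\omega)^3$ coded in the ground model. Suppose that $\omega_2\leq\nu<\lambda$ and
$$p\Vdash(\dot c,\dot z_\alpha,\dot z_\beta)\in R\quad\text{for all distinct }\alpha,\beta<\nu.$$
We will find a name $\dot z$ such that $p\Vdash(\dot c,\dot z,\dot z_\beta)\in R$ for all $\beta<\nu$. Since graphs are irreflexive, this shows that no clique of size $\nu$ is maximal.

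By Corollary \ref{forcing}(a), there is a countable $u^-\subseteq\lambda\setminus\{0\}$ such that $\supp p\subseteq L(u^-)$ and $\dot c=C(\dot g\rs L(u^-))$ for a Borel $C$. Similarly, choose countable sets $u_\beta$ with $u^-\subseteq u_\beta\subseteq\lambda\setminus\{0\}$ and Borel functions $F_\beta$ with $\dot z_\beta=F_\beta(\dot g\rs L(u_\beta))$. As $\lambda$ is regular, all $u_\beta$ are contained in some $\gamma_0<\lambda$.

By CH, there are $\omega_2$ indices $\beta$ for which the sets $u_\beta$ form a $\Delta$-system, say with root $u$. Record the order type of each of them. Relative to its increasing enumeration, record also the positions of the members of $u$ and of the ordinals below $\mu$, the remainders modulo $\omega_1$, and a code of $F_\beta$. There are only $\omega_1$ possible records, so we may assume that they are all the same.

Enumerate the countably many positions not occupied by $u$. Colour a pair $\alpha<\beta$ of our indices by the first of these positions at which the element of $u_\beta$ is smaller than that of $u_\alpha$. Use one additional colour if there is no such position. Under CH the Erd\H{o}s--Rado theorem gives $\omega_2\to(\omega_1)^2_\omega$, so there is a homogeneous set of order type $\omega_1$. It has the additional colour, because there is no infinite decreasing sequence of ordinals. After reindexing, $(u_\alpha)_{\alpha<\omega_1}$ satisfies the assumptions of Lemma \ref{limit}, and
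$$F_\alpha(y)=F_0(y\circ\pi_\alpha)\quad\text{for all }\alpha<\omega_1\text{ and }y\in(\omega^\omega)^{L(u_\alpha)}.$$
Let $h$ be given by that Lemma and put $\dot z=F_0(\dot g\circ h)$.

Fix $\beta<\nu$ and let $v=u\cup u_\beta$. Take $\alpha<\omega_1$, $\alpha\neq\beta$, so large that $\phi=\mathrm{id}_{L(v)}\cup(h\circ\pi_\alpha^{-1})$ is an isomorphism on $S=L(v)\cup L(u_\alpha)$. Consider the Borel set
$$W=\{y\in(\omega^\omega)^S:\ y\notin N_p\ \text{ or }\ (C(y),F_\alpha(y),F_\beta(y))\in R\}.$$
By Lemma \ref{iteration}(d), $\Vdash\dot g\rs S\in W$. Hence $\Vdash\dot g\circ\phi\in W$ by Corollary \ref{forcing}(b). The map $\phi$ fixes all coordinates on which $N_p$, $C$ and $F_\beta$ depend, while
$$F_\alpha(\dot g\circ\phi)=F_0(\dot g\circ\phi\circ\pi_\alpha)=F_0(\dot g\circ h)=\dot z.$$
Therefore $p\Vdash(\dot c,\dot z,\dot z_\beta)\in R$.
\end{proof}

\begin{thm}\label{main}
Assume CH, and let $\mu,\lambda$ be regular cardinals with $\omega_2\leq\mu<\lambda=\lambda^\omega$. There is a ccc extension in which:
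\begin{itemize}
\item[(a)] every regular first countable feebly compact space of cardinality less than $\cc$ is countably compact;
\item[(b)] every separable regular first countable feebly compact space has cardinality at most $\omega_1$ or equal to $\cc$;
\item[(c)] $\bb=\dd=\mu<\ap=\cc=\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Force with $\PP$. By Corollary \ref{forcing}(c), $\bb=\dd=\mu$ and $\cc=\lambda$.

{\bf (a): }By Theorem \ref{reduction}, a counterexample would give a maximal clique $\mathcal C$ of the separation graph with $\omega_2\leq\bb\leq|\mathcal C|<\cc$. This contradicts Theorem \ref{graphs}.

{\bf (b): }A separable first countable Hausdorff space has at most $\cc$ points. Suppose that $X$ is as in (b), infinite, and of size less than $\cc$. By separability and Lemma \ref{isolated}, its set $D$ of isolated points is countably infinite and dense. Lemma \ref{clique} and Theorem \ref{graphs} give $|X\setminus D|\leq\omega_1$.

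{\bf (c): }We have $\ap\geq\cc$ by (a), and $\ap\leq\ad\leq\cc$ by Theorem \ref{vD}.
\end{proof}

\begin{cor}
Assume GCH and let $\mu,\lambda$ be uncountable regular cardinals. The following are equivalent:
\begin{itemize}
\item[(a)] $\bb=\mu$ and $\ap=\lambda$ in some ccc extension;
\item[(b)] $\mu=\lambda=\omega_1$ or $\omega_2\leq\mu\leq\lambda$.
\end{itemize}
In particular, if ZFC is consistent, then the existence of a first countable pseudocompact space of cardinality $\bb$ which is not countably compact is independent of ZFC.
\end{cor}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from Theorems \ref{vD} and \ref{Nyikos}. Assume (b). If $\mu=\lambda$, force Martin's Axiom with $\cc=\mu$; then $\bb=\ap=\cc$ by Theorem \ref{vD}. If $\mu<\lambda$, apply Theorem \ref{main}.
\end{proof}

\begin{rem}
By Theorems \ref{vD} and \ref{Nyikos}, $\bb<\ap$ implies $\bb\geq\omega_2$ and $\cc\geq\omega_3$. Theorem \ref{main} attains both bounds at once. In our models $\ap=\ad$, and we do not know whether $\omega_1<\ap<\ad$ is consistent.
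\end{rem}

\end{document}
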